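\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\makeatletter
\let\c@equation=\c@theorem
\makeatother
\renewcommand{\theequation}{\thesection.\arabic{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ax}{\operatorname{ax}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\HH}{{\bf H}^3}

\begin{document}

\title{On the Margulis constant for Kleinian groups\\ with an elliptic or parabolic generator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gehring and Martin showed that two generators of a nonelementary discrete group cannot both move a point of $\HH$ by less than $c=.1829\ldots$ if one of them is parabolic or elliptic of order at least three. We give a short proof of this theorem, including sharpness and the case of equality. The required collar theorem is proved as well, by hand, from J{\o}rgensen's inequality.
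\end{abstract}

\section{Introduction}

We represent M\"obius transformations by matrices in ${\rm SL}(2,{\bf C})$ and let them act on the upper half space $\HH$ with its hyperbolic metric $h$. As usual,
\[ \beta(f)=\tr^2 f-4,\qquad \gamma(f,g)=\tr(fgf^{-1}g^{-1})-2, \]
and $\ax(f)$ is the axis of a nonparabolic $f$, together with its endpoints.

By the Margulis lemma, the generators of a nonelementary discrete group cannot all move one point by a small amount. Yamada \cite{Y} found the best constant for Fuchsian groups, $.2629\ldots$. Gehring and Martin proved the following result for Kleinian groups \cite[Theorem 1.7]{GM2}; see \cite{M} for a survey of related work.

\begin{theorem}\label{main}
Let $\langle f,g\rangle$ be discrete and nonelementary, with $f$ parabolic or elliptic of order $n\ge3$. Then every $x\in\HH$ satisfies
\[ \max\{h(x,f(x)),h(x,g(x))\}\ge c, \]
where
\[ c={\rm arccosh}\left(\frac{2\sqrt{8+2\sqrt5}-(1+\sqrt5)}{6-\sqrt5}\right)=.1829\ldots. \]
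The bound is attained, and only with $f$ of order $3$ and $g$ of order $2$.
\end{theorem}

Our proof, like theirs, goes through a collar theorem. Set
\[ b_n=4\sin^2(\pi/n),\qquad \alpha=(3-\sqrt5)/2=.3819\ldots, \]
and define numbers $\kappa_n$ and finite sets $E_n\subset[-b_n,0]$ by the table
\[
\begin{array}{c|c|c|l}
n&b_n&\kappa_n&E_n\\ \hline
3&3&\sqrt5-2&0,\ -\alpha,\ -1,\ -2,\ \alpha-3,\ -3\\
4&2&2/5&0,\ -1,\ -2\\
5&1+\alpha&1/2&0,\ -\alpha,\ -1,\ -b_5\\
6&1&1&0,\ -1\\
\ge7&<.7531&\sqrt5-2&0,\ -b_n
\end{array}
\]

\begin{theorem}\label{collar}
Let $f$ be a rotation through $2\pi/n$, $n\ge3$, let $\langle f,gfg^{-1}\rangle$ be discrete and set $\gamma=\gamma(f,g)$. If
\[ |\gamma|+|\gamma+b_n|<b_n+\kappa_n, \]
then $\gamma\in E_n$.
\end{theorem}

This is also due to Gehring and Martin \cite{GM1}, who obtained larger, sharp constants for $n\ge4$.

The proof of Theorem \ref{main} in \cite{GM2}, the only one we know, quotes the collar theorem. Most of it concerns the case where the axes of $f$ and $gfg^{-1}$ meet. There the tetrahedral, octahedral, icosahedral and Euclidean possibilities are taken in turn, each with its own excluded regions and exceptional groups. That analysis also yields best constants for the individual orders $n\ge4$, which are not part of Theorem \ref{main} and which we do not pursue.

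Here the case of disjoint axes follows from the triangle inequality (\S3). When the axes meet, we apply the collar theorem a second time, to show that certain traces are real and hence that $f$ and $g$ have a common fixed point (\S4). The auxiliary pairs to which we apply it, formed with $g^2$ or with J{\o}rgensen's Lie product \cite{J2}, already occur in \cite[\S4]{GM2}. What removes the exceptional groups is the single estimate (\ref{w}), used for both $g$ and $fg$. The parabolic case is the standard horoball argument (\S5).

These sections complete the proof for a reader who accepts the collar theorem. Since that theorem is the source of the sharp constant, we also prove it, in \S6. The method there is the polynomial iteration and covering method of \cite{GM1}, described also in \cite[\S2]{GMMR}; only the particular covering is ours.

\section{Preliminary results}

We use two classical facts about discrete groups.

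\medskip
\noindent(J) If $\langle f,g\rangle$ is discrete and nonelementary, then $|\beta(f)|+|\gamma(f,g)|\ge1$ \cite{J1}.

\medskip
\noindent(E) Let two elliptics of order $n\ge3$ generate a discrete group. If they share exactly one fixed point on the sphere, then $n\in\{3,4,6\}$. If they share none, the group is nonelementary or is one of $A_4,S_4,A_5$ \cite[\S5.1]{B}.

\medskip
Recall that $\gamma(f,g)=0$ exactly when $f$ and $g$ share a fixed point on the sphere. We shall also use Stewart's identity: for $0\le s\le1$,
\begin{equation}\label{stewart}
|z-(1-s)z_0-sz_1|^2=(1-s)|z-z_0|^2+s|z-z_1|^2-s(1-s)|z_0-z_1|^2 .
\end{equation}

For the elliptic case of Theorem \ref{main} we assume that
\begin{equation}\label{hyp}
\begin{gathered}
\langle f,g\rangle\text{ is discrete and nonelementary,}\quad f\text{ has order }n\ge3,\\
h(x,f(x))\le c,\qquad h(x,g(x))\le c.
\end{gathered}
\end{equation}
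We must show that $n=3$, that $g$ has order $2$ and that $h(x,g(x))=c$.

If $f$ rotates through $\theta$ and $x$ is at distance $r$ from $\ax(f)$, then
\begin{equation}\label{rot}
\sinh\tfrac12h(x,f(x))=|\sin(\theta/2)|\sinh r .
\end{equation}
Replacing $f$ by another generator of $\langle f\rangle$, we may therefore take $\theta=2\pi/n$. After conjugation, the point of $\ax(f)$ nearest to $x$ is $j=(0,0,1)$ and
\begin{equation}\label{norm}
f=\begin{pmatrix}\lambda&0\\0&\bar\lambda\end{pmatrix},\quad \lambda=e^{\pi i/n},\qquad
g=\begin{pmatrix}a&p\\q&d\end{pmatrix}.
\end{equation}
Write $b=b_n$ and $\gamma=\gamma(f,g)$. Multiplying out gives
\begin{equation}\label{gam}
\gamma=b\,pq,\qquad \gamma+b=b\,ad,\qquad \gamma(f,gfg^{-1})=\gamma(\gamma+b).
\end{equation}
Set $\Delta=\cosh h(j,g(j))-1$. By \cite[Theorem 4.2.1]{B},
\begin{equation}\label{delta}
|a|^2+|d|^2+|p|^2+|q|^2=2+2\Delta .
\end{equation}

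\begin{lemma}\label{disp}
Under {\rm(\ref{hyp})} we have $b\Delta\le\sqrt5-2$. Equality implies that $n=3$, that $g$ has order $2$ and that $h(x,g(x))=c$. Moreover $4\Delta<\kappa_{\max\{n,4\}}$ for $n\le6$.
\end{lemma}
{\bf Proof.}
Let $\sigma=2\sinh(c/2)$ and define $r_n>0$ by $b\sinh^2r_n=\sigma^2$. By (\ref{rot}), $h(j,x)\le r_n$, so
\begin{equation}\label{tri}
h(j,g(j))\le h(j,x)+h(x,g(x))+h(g(x),g(j))\le2r_n+c .
\end{equation}
Hence $b\Delta\le F(b)$, where
\[ F(b)=b(\cosh(2r_n+c)-1)=b(\cosh c-1)+2\sigma^2\cosh c+2\sigma\sqrt{b+\sigma^2}\,\sinh c . \]
The last expression is strictly increasing in $b$. With $t=\cosh c=1.016786\ldots$,
\begin{equation}\label{const}
3\cosh(2r_3+c)=t(4t-1)+2(t-1)\sqrt{2(t+1)(2t+1)}=1+\sqrt5 .
\end{equation}
Indeed, isolating the radical and squaring reduces the last equality to
\[ (6-\sqrt5)t^2+2(1+\sqrt5)t=6+2\sqrt5, \]
whose positive root is $\cosh c$. Thus $b\Delta\le F(3)=\sqrt5-2$.

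If equality holds, then $n=3$ and both inequalities in (\ref{tri}) are equalities. So $h(x,g(x))=c$, and the distinct points $j,x,g(x),g(j)$ lie in this order on a geodesic. Then $g$ maps this geodesic to itself and reverses it, so $g$ has order $2$.

Finally, for $n=3,4,5,6$ the numbers $4F(b)/b$ are less than $.315$, $.397$, $.498$, $.615$, respectively. $\Box$

\begin{lemma}\label{lie}
If $\langle f,g\rangle$ is discrete and $\gamma=\gamma(f,g)\ne0$, then there is a discrete group $\langle e,\psi\rangle$ with
\[ \tr^2e=-\gamma,\qquad \gamma(e,\psi)=\tr^2g-(4+\gamma). \]
\end{lemma}
{\bf Proof.}
The Lie product $\phi=(fg-gf)/\sqrt{-\gamma}$ has determinant $1$, and $\phi,\phi f,\phi g$ have trace $0$. So $\phi$ is a half turn which conjugates $f$ and $g$ to their inverses, and $\langle f,g,\phi\rangle$ is discrete. Put $\psi=\phi f^{-1}$ and $e=\psi g^{-1}$. Then $\tr\psi=0$, $\tr e=\gamma/\sqrt{-\gamma}$ and $\tr(e\psi)=-\tr g$. Fricke's identity gives $\gamma(e,\psi)=\tr^2e+\tr^2(e\psi)-4$. $\Box$

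\section{Case where $\ax(f)\cap\ax(gfg^{-1})=\emptyset$}

Assume (\ref{hyp}). We distinguish the cases $\gamma\notin[-b,0]$ and $\gamma\in[-b,0]$, which correspond to disjoint and to intersecting axes. In the first case Theorem \ref{collar}, (\ref{gam}), (\ref{delta}) and Lemma \ref{disp} give
\[ \sqrt5-2\le\kappa_n\le|\gamma|+|\gamma+b|-b=b(|pq|+|ad|-1)\le b\Delta\le\sqrt5-2 . \]
So equality holds in Lemma \ref{disp}, and this is the required conclusion.

To see that the bound is attained, take the compact Coxeter tetrahedron $[3,5,3]$ \cite[\S7.2]{R}. Its faces $F_1,\dots,F_4$ meet consecutively at angles $\pi/3,\pi/5,\pi/3$, and its other angles are right. The half turn $g$ which exchanges $F_i$ and $F_{5-i}$ normalizes the reflection group. Hence $\langle f,g\rangle$ is discrete, where $f$ is a rotation of order $3$ about $F_1\cap F_2$.

Let $\nu_i$ be the outward unit normal of $F_i$ in the hyperboloid model. The unit vectors $(\nu_1+2\nu_2)/\sqrt3$ and $(\nu_4+2\nu_3)/\sqrt3$ are orthogonal to $\nu_1$ and $\nu_4$. They are thus normal to two planes which are perpendicular to the edge $F_1\cap F_4$ and which contain $\ax(f)$ and $\ax(gfg^{-1})$, respectively. So this edge is the common perpendicular of the two axes, and its length $\ell$ is given by
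\[ \cosh\ell=\tfrac43\cos(\pi/5)=\tfrac13(1+\sqrt5). \]
Since $\ell>0$, the group is nonelementary by (E). By (\ref{const}), $\ell=2r_3+c$. As $g$ reverses the edge, the point of the edge at distance $r_3$ from $\ax(f)$ is moved exactly $c$ by $g$, and by (\ref{rot}) also by $f$. $\Box$

\section{Case where $\ax(f)\cap\ax(gfg^{-1})\ne\emptyset$}

We show that (\ref{hyp}) is impossible when $\gamma\in[-b,0]$. The group is nonelementary, so $\gamma\neq0$ and $pq<0$. It is enough to prove that
\begin{equation}\label{goal}
d=\bar a .
\end{equation}
For then a diagonal conjugation makes $q=-\bar p$ and puts both $f$ and $g$ in ${\rm SU}(2)$, so that $\langle f,g\rangle$ is finite.

By Theorem \ref{collar}, $\gamma\in E_n$. If $\gamma=-b$ and $n\notin\{3,4,6\}$, then $ad=0$, and (E) forces $a=d=0$. We may therefore assume that $n\le6$ and that $\gamma$ is one of $-\alpha,-1,-2,\alpha-3,-3$.

Put $N=ad=1+\gamma/b\in[0,1)$. Since $|p|^2+|q|^2\ge2(1-N)$, we get $|a|^2+|d|^2\le2N+2\Delta$ from (\ref{delta}). For $k=0,1$ let
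\[ w=\tr^2(f^kg)=(a\lambda^k+d\bar\lambda^k)^2 . \]
Then $w-4N=(a\lambda^k-d\bar\lambda^k)^2$, so $|w|+|w-4N|=2(|a|^2+|d|^2)$. It follows that
\begin{equation}\label{w}
|w|+|w-B|\le B+4\Delta\qquad\text{for every }B\ge4N .
\end{equation}
If $w\ge0$ for both values of $k$, then $a+d$ and $a\lambda+d\bar\lambda$ are real. So $a-\bar d$ and $\lambda(a-\bar d)$ are real, and (\ref{goal}) follows. This will settle the first two of the following three cases.

\bigskip
\centerline{\bf Case where {\boldmath$\gamma\ne-1$}}
\medskip

Apply Lemma \ref{lie} to $f$ and $f^kg$, and take $B=4+\gamma\ge4N$. Then $\beta(e)=-B$ and $\gamma(e,\psi)=w-B$. For $\gamma=-2,-\alpha,\alpha-3,-3$ the element $e$ has order $m=4,5,5,6$, respectively, and the table of the $E_n$ shows that $m\ge n$. Let $e'$ be a power of $e$ which rotates through $2\pi/m$. By the calculation giving (\ref{gam}),
\[ \gamma'=\gamma(e',\psi)=(b_m/B)(w-B),\qquad b_m\le B. \]
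Now (\ref{w}) and Lemma \ref{disp} give $|\gamma'|+|\gamma'+b_m|-b_m\le4\Delta<\kappa_m$. By Theorem \ref{collar}, $\gamma'\in[-b_m,0]$, and so $w\ge0$.

\bigskip
\centerline{\bf Case where {\boldmath$\gamma=-1$} and {\boldmath$n\ge4$}}
\medskip

Squaring a matrix multiplies its off-diagonal entries by its trace, so $\gamma(f,(f^kg)^2)=-w$. Take $B=b\ge4-4/b=4N$ in (\ref{w}). Since $4\Delta<\kappa_n$, Theorem \ref{collar} again gives $w\ge0$.

\bigskip
\centerline{\bf Case where {\boldmath$\gamma=-1$} and {\boldmath$n=3$}}
\medskip

Here $4N=8/3$. We use only $k=0$, together with the fact that the translation length $\tau$ of $g$ is at most $c$. Thus
\[ |w|+|w-\tfrac83|\le\tfrac83+4\Delta<2.9815,\qquad |w|+|w-4|=4\cosh\tau<4.0672 . \]
By (\ref{stewart}),
\begin{align*}
|w-3|^2&\le\tfrac34(2.9815-|w|)^2+\tfrac14(4.0672-|w|)^2-\tfrac13\\
&\le|w|^2-6.5|w|+10.47<(1+\sqrt5-|w|)^2 .
\end{align*}
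So Theorem \ref{collar} applies to $\gamma(f,g^2)=-w$ and gives $-w\in E_3$. As $|w|<3$, we have $0\le w\le3-\alpha<8/3$. Hence $(a+d)^2=w\ge0$ and $(a-d)^2=w-8/3<0$, which gives (\ref{goal}). $\Box$

\section{Case where $f$ is parabolic}

Conjugate so that $f(z)=z+1$, and let $\rho=\max\{h(x,f(x)),h(x,g(x))\}$. The lower left entry $q$ of $g$ satisfies $|q|^2=|\gamma(f,g)|\ge1$ by (J). So if $x$ has height $y$, then $g(x)$ has height at most $1/y$, and $y\le e^{\rho/2}$. Also
\[ 1/y=2\sinh\tfrac12h(x,f(x))\le2\sinh(\rho/2). \]
Multiplying these inequalities gives $1\le e^\rho-1$, that is, $\rho\ge\log2>c$. This completes the deduction of Theorem \ref{main} from Theorem \ref{collar}. $\Box$

\section{Proof of the collar theorem}

Fix $f$ as in (\ref{norm}), and let $D_n$ be the set of values $\gamma(f,g)$ for which $H=\langle f,gfg^{-1}\rangle$ is discrete. Define
\[ P_m(\gamma)=\gamma\,U_m(t)^2,\qquad t^2=\gamma+b, \]
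where $U_0=0$, $U_1=1$ and $U_{m+1}=tU_m-U_{m-1}$. Trace polynomials of the following kind come from \cite{GM1}; see also \cite{AGM}.

\begin{lemma}\label{poly}
The point $0$ is isolated in $D_n$. The set $D_n$ is mapped into itself by $\gamma\mapsto\bar\gamma$, by $\gamma\mapsto-b-\gamma$ and by every $P_m$. The set $D_3$ is also mapped into itself by $Q(\gamma)=-(\gamma+3)(\gamma+1)^4$.
\end{lemma}
{\bf Proof.}
The values $\gamma=0,-b$ lie in $D_n$ and are sent to $0$ or $-b$ by all these maps, so let $\gamma\ne0,-b$. If $H$ is $A_4$, $S_4$ or $A_5$, there are finitely many possibilities for $\gamma$. Otherwise $H$ is nonelementary by (E), and (J) for the pair $fgf^{-1}g^{-1},f$ gives $|\gamma|(|\gamma+4|+|\gamma+b|)\ge1$. So $0$ is isolated.

The two symmetries come from replacing $g$ by $\bar g$ and by $z\mapsto g(-1/z)$.

Multiplying $g$ on the right by a diagonal matrix changes neither $H$ nor $\gamma$, so we may take $\tr g=0$. Then $g$ normalizes $H$, and $\gamma(f,W)\in D_n$ for all $W\in\langle f,g\rangle$. By (\ref{gam}),
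\[ \tr^2(Wf)=\gamma(f,W)+b\qquad\text{whenever }\tr W=0 . \]
In particular $K=gf$ has trace $t$ with $t^2=\gamma+b$. Since $K^m=U_mK-U_{m-1}I$, we get $\gamma(f,K^m)=P_m(\gamma)$.

For $n=3$ take $W=K^2gK^{-2}$ and $L=gK^{-1}g^{-1}$. Then $\tr(KL)=\gamma+2=t^2-1$, and
\[ \tr(Wf)=\tr(K^3L^2)=\tr\big(((t^2-1)K-tI)(tL-I)\big)=t(t^2-2)^2 . \]
Hence $Q(\gamma)=-3-\gamma(f,W)\in D_3$. $\Box$

\begin{lemma}\label{disk}
Let $\gamma\in D_n$. Suppose that $|\gamma|\le.2469$ and $n=3$, or $|\gamma|\le.6$ and $n=4,5$, or $|\gamma|<1$ and $n=6$. Then $\gamma=0$, or else $n=5$ and $\gamma=-\alpha$.
\end{lemma}
{\bf Proof.}
For $n=3,4,5,6$ use, respectively,
\[ P_6=\gamma^3(\gamma+3)(\gamma+2)^2,\quad P_4=\gamma^3(\gamma+2),\quad P_3=\gamma(\gamma+\alpha)^2,\quad P_3=\gamma^3 . \]
Each satisfies $|P(z)/z|<1$ on the given disk. So the iterates of $\gamma$ stay in the disk and tend to $0$, and by Lemma \ref{poly} they reach $0$. The only other zero in any of the disks is $-\alpha$, for $n=5$. Its preimages are $-1$ and $.118\ldots\pm.606\ldots i$, which lie outside the disk. $\Box$

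\bigskip
Now let $\gamma\in D_n$ satisfy $|\gamma|+|\gamma+b|<b+\kappa_n$. By symmetry we may assume that $|\gamma|\le|\gamma+b|$ and $\im\gamma\ge0$.

\bigskip
\centerline{\bf Case {\boldmath$n\ge4$}}
\medskip

If $n\ge7$, then $b+|\gamma(\gamma+b)|\le b+(b+\kappa_n)^2/4<1$. So $H$ is elementary by (J), and $\gamma(\gamma+b)=0$ by (E).

If $n=6$, then $|\gamma|<1$ and so $\gamma=0$.

If $n=5$, then $|\gamma|\le.941$, and (\ref{stewart}) gives
\[ |\gamma+\alpha|^2\le\big(|\gamma|^2+\alpha(1.882-|\gamma|)^2\big)/b-\alpha<.6 ; \]
by convexity it suffices to check this at $|\gamma|=0$ and $.941$. So $|P_3(\gamma)|<.6$ and $P_3(\gamma)\in\{0,-\alpha\}$. The nonreal solutions, found above, have $|\gamma|+|\gamma+b|>2$. Hence $\gamma\in E_5$.

If $n=4$, put $s=1.2-|\gamma|\ge0$. Then $|\gamma+1|^2\le s^2+.44$ by (\ref{stewart}), and
\[ |P_3(\gamma)|=|\gamma||\gamma+1|^2\le.528-s(s^2-1.2s+.44)<.6 . \]
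So $\gamma$ is $0$ or $-1$.

\bigskip
\centerline{\bf Case {\boldmath$n=3$}}
\medskip

Besides $P_6$ and $Q$ we use
\begin{gather*}
P_2=\gamma(\gamma+3),\qquad P_3=\gamma(\gamma+2)^2,\\
P_4=\gamma(\gamma+3)(\gamma+1)^2,\qquad P_5=\gamma(\gamma+\alpha)^2(\gamma+3-\alpha)^2 .
\end{gather*}
Write $\gamma=\xi+i\eta$ and $u=\xi+3/2$. Call a set {\em clear} if all its points in $D_3$ belong to $E_3$. By Lemmas \ref{poly} and \ref{disk}, the set where any one of $|\gamma|,|P_5|,|P_6|,|Q|$ is at most $.2469$ is clear. We first show that the following sets are clear:
\begin{gather*}
S=[-.41,-.18]\times[-.2,.2],\qquad T=[-2.15,-.85]\times[-.53,.53],\\
R=\big([-.85,-.41]\times[-.556,.556]\big)\cup\big([-.8,-.41]\times[-.6,.6]\big).
\end{gather*}

On $S$ we have $|P_5|\le(.457)(.081)(6)<.2469$.

On the disk $|\gamma+1|\le.557$ we have $|Q|<.2469$. So this disk and its mirror image $|\gamma+2|\le.557$ are clear, and they cover the part of $T$ where $|u|\ge.35$. On the rest of $T$,
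\[ |P_2+2|^2=(u^2+\eta^2+\tfrac14)^2-u^2<.305<.557^2 . \]
A point of $D_3$ there has $P_2=-2$, and so is $-1$ or $-2$.

On $R$ we use
\[ P_3(\gamma)=P_3(\xi)-(3\xi+4)\eta^2+i\eta(P_3'(\xi)-\eta^2). \]
Here $-1.186<P_3(\xi)<-1$, with $P_3(\xi)\ge-1.125$ if $\xi\ge-.5$. Treating the two sides of $\xi=-.5$ separately gives $-2.15<\re P_3<-1$. Also $P_3'$ is increasing, with values $-.6325$, $-.48$, $1.2243$ at $-.85$, $-.8$, $-.41$, which gives $|\im P_3|<.53$. So $P_3(R)\subset T$, and a point of $D_3\cap R$ has $P_3=-2$. The roots of this equation are $-2.839\ldots$ and $-.580\ldots\pm.606\ldots i$. Thus $D_3\cap R=\emptyset$.

\medskip
We return to the given $\gamma$. It lies in an open ellipse: $u,\eta\ge0$ and
\begin{equation}\label{ell}
\eta^2<(\tfrac34-\alpha)\Big(1-\frac{u^2}{3-\alpha}\Big)<.3681-.1405u^2 .
\end{equation}
We divide the range of $\xi$ into four parts.

\medskip
1. Let $-1.5\le\xi\le-1$. If $\eta\le.53$, then $\gamma\in T$. Otherwise consider
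\[ \gamma'=-3-P_2(\gamma)=-\tfrac34+\eta^2-u^2-2iu\eta\in D_3 . \]
By (\ref{ell}), $-.72<\re\gamma'<-\alpha$ and $|\im\gamma'|<.6$. If $\re\gamma'>-.41$, then (\ref{ell}) gives $u^2<.025$ and $|\im\gamma'|<.2$. So $\gamma'\in R\cup S$ and hence $\gamma'\in E_3$, which its real part forbids.

\medskip
2. Let $-1\le\xi\le-.85$ and put $s=\xi+1$. By (\ref{ell}),
\[ |\gamma+1|^2<.333-.1405s+.8595s^2\le.333, \]
and $|\gamma+3|^2=|\gamma+1|^2+4s+4<4.933$. So $|Q(\gamma)|<.2464$ and $\gamma\in E_3$.

\medskip
3. Let $-.85\le\xi\le-.41$. Then $\eta<.556$ by (\ref{ell}), so $\gamma\in R$, which is impossible.

\medskip
4. Let $\xi\ge-.41$, and suppose that $\gamma\notin E_3$. Then $|\gamma|>.2469$, so $|\gamma+3|<2.99$. If $|\gamma|\le.274$, then $|\gamma+2|^2<4$ by (\ref{stewart}), and $|P_6(\gamma)|<.2461$. Therefore $|\gamma|>.274$, and
\[ 6\xi+9=|\gamma+3|^2-|\gamma|^2<(1+\sqrt5-.274)^2-.274^2<8.7 . \]
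Thus $\xi<-.05$. Also $\eta>.2$, since otherwise $\gamma\in S$. Together with (\ref{ell}), these bounds place $\gamma$ in one of the rectangles
\[ V_1=[-.41,-.1]\times[.2,.45],\qquad V_2=[-.1,-.05]\times[.25,.31]. \]
Write $P_4(\gamma)=X+iY$, where
\[ X=P_4(\xi)-(6\xi^2+15\xi+7)\eta^2+\eta^4,\qquad Y=\eta\big(P_4'(\xi)-(4\xi+5)\eta^2\big). \]
On both rectangles $P_4''(\xi)>3.7>12\eta^2$. So $X$ is convex in $\xi$ and decreasing in $\eta$, while $Y$ is increasing in $\xi$.

On $V_1$ this gives
\begin{gather*}
-1.6<-\tfrac49-5.56\eta^2\le X\le\max\{X(-.41,.2),X(-.1,.2)\}<-.44,\\
-.53<-\eta(.495+3.36\eta^2)\le Y\le\eta(1.746-4.6\eta^2)<.42 .
\end{gather*}
So $P_4(\gamma)\in T\cup R$, which forces $P_4(\gamma)=-1$. But this equation has two real roots and the roots $-.211\ldots\pm.401\ldots i$, and the latter violate (\ref{ell}).

On $V_2$, $X$ is also increasing in $\xi$, since $\partial X/\partial\xi=1.746-13.8\eta^2>0$ at $\xi=-.1$. Hence
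\begin{gather*}
-.8<X(-.1,.31)\le X\le X(-.05,.25)<-.5,\\
0<Y\le\eta(2.337-4.8\eta^2)<.6 .
\end{gather*}
So $P_4(\gamma)\in D_3\cap R$, which is empty. This proves Theorem \ref{collar}. $\Box$

\end{document}
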